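# Easton's theorem for Shelah cardinals without perfect trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golshani proved that, under GCH, a locally definable Easton function can be realized while preserving every Shelah cardinal at which the local definition applies. We give a short proof of the full theorem. We use the usual iteration of Cohen forcings with one extra factor, a reduced power of Cohen forcing modulo the club filter. The proof needs no generalized Sacks forcing, fusion or tuning fork argument.

## 1. Introduction

A cardinal $\kappa$ is *Shelah* if for every $f:\kappa\to\kappa$ there is an elementary embedding $j:V\to M$ with critical point $\kappa$ such that ${}^\kappa M\subseteq M$ and $V_{j(f)(\kappa)}\subseteq M$.

An *Easton function* is a definable nondecreasing function $F$ from regular cardinals to cardinals with $\operatorname{cf}F(\gamma)>\gamma$. It is *locally definable via* $\psi,\varphi$ if the sentence $\psi$ is true and, for each cardinal $\beta$ with $H(\beta)\models\psi$, we have $F[\beta]\subseteq\beta$ and the formula $\varphi(x,y)$ defines $F{\restriction}\beta$ in $H(\beta)$.

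**Theorem** (Golshani [8, Theorem 4.2]). *Assume GCH, and let $F$ be an Easton function that is locally definable via $\psi,\varphi$. There is a cofinality-preserving class forcing $\mathbb P$ which forces $2^\gamma=F(\gamma)$ for every regular $\gamma$, and which preserves every Shelah cardinal $\kappa$ with $H(\kappa)\models\psi$.*

### Previous work

Menas [10] proved the analogue for supercompact cardinals, using an iteration of Easton products of Cohen forcing. Friedman and Honzik [5] treated strong cardinals. At inaccessible closure points of $F$ they replaced Cohen forcing by products of generalized Sacks forcing, and they lifted embeddings by the tuning fork method of Friedman and Thompson [6]. Cody [2] used the same forcing for Woodin cardinals and asked about Shelah cardinals.

Golshani's proof is, to my knowledge, the only previous proof of the theorem. It imports the forcing and lifting machinery of [5], and adds a fusion argument showing that every new function $\kappa\to\kappa$ is dominated by an old one.

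### What is new

The theorem is Golshani's; the contribution here is the proof. Sacks forcing overcomes two difficulties with the Cohen forcing $A=\operatorname{Add}(\kappa,F(\kappa))$. We show that each has a direct solution.

1. *One needs a generic filter for $j(A)$, for many different embeddings $j$.* We force with the reduced power $A^\kappa/\text{club}$. This is $\kappa^+$-closed and fits into the Easton product at coordinate $\kappa^+$. A single density argument shows that it supplies all the required filters, whatever the value of $F(\kappa)$ (Step 4).

2. *Cohen forcing adds undominated functions $f:\kappa\to\kappa$.* Domination is unnecessary. Only the one value $j(f)(\kappa)$ has to be bounded, and one condition of $j(A)$ bounds it (Steps 1 and 5).

We also cut the iteration at an inaccessible cardinal. This removes the analysis in [8] of the forcing at a singular cardinal and its first two successors. Witnessing numbers are not needed, and no result of [5], [6] or [8] is used.

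The remaining ideas are classical, and we give the arguments in full. The shape of the iteration is Menas's. Adding a missing generic by extra forcing and then modifying it ("surgery") is due to Woodin; see [4, §25] and also [3]. Ben Shalom [1] eliminated Woodin's extra forcing for $\operatorname{Add}(\kappa,\kappa^{+\gamma})$ with $\gamma<\kappa$ a successor ordinal. Step 3 uses standard hull arguments, as in [4, §15] and [7].

## 2. Conventions

A forcing is *$\nu$-closed* if decreasing sequences of length $<\nu$ have lower bounds. It is *${\le}\delta$-distributive* if any $\delta$ dense open sets have dense intersection. Our forcings are separative preorders, so this is equivalent to adding no $\delta$-sequences of ordinals. We count conditions up to equivalence and use names of least rank.

The forcing $\operatorname{Add}(\gamma,\mu)$ consists of the partial functions from $\mu$ to $2$ of size $<\gamma$. We identify a generic filter for it with its union. *Easton support* means that supports are bounded below every inaccessible cardinal.

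Besides basic facts about names and ultrapowers, we use the following textbook results [4, 9].

* **$\Delta$-system lemma.** If $\delta^{<\delta}=\delta$, then among any $\delta^+$ partial functions into $2$ of size $<\delta$, two are compatible.
* **Easton's lemma.** A $\delta^+$-closed forcing remains ${\le}\delta$-distributive after $\delta^+$-c.c. forcing.
* **Easton-support iterations.** Suppose that $\nu\le\alpha$ is regular, $|\mathbb P_\alpha|\le|\alpha|^+$, and all iterands from $\alpha$ on are forced to be $\nu$-closed. Then the quotient by $\mathbb P_\alpha$ is $\nu$-closed. A class iteration with arbitrarily closed tails preserves ZFC. If $\kappa$ is Mahlo and $|\mathbb P_\alpha|<\kappa$ for all $\alpha<\kappa$, then $\mathbb P_\kappa$ is $\kappa$-c.c.
* **Silver's criterion.** Suppose that $j:W\to M$ is elementary, $G\subseteq Q$ is $W$-generic, $G'\subseteq j(Q)$ is $M$-generic, and $j[G]\subseteq G'$. Then $\dot x^G\mapsto j(\dot x)^{G'}$ is an elementary embedding $W[G]\to M[G']$ extending $j$.

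## 3. The forcing

For an inaccessible $\alpha$ and $A=\operatorname{Add}(\alpha,\mu)$, let $B(A)$ consist of all sequences $b=\langle b_\xi:\xi<\alpha\rangle$ of conditions of $A$, ordered by
$$b'\le b\iff b'_\xi\supseteq b_\xi\text{ for all $\xi$ in some club subset of }\alpha .$$

**Lemma 1.** *$B(A)$ is $\alpha^+$-closed.*

*Proof.* It suffices to consider a decreasing sequence $\langle b^\eta:\eta<\rho\rangle$ with $\rho\le\alpha$. By normality of the club filter, for club many $\xi$ the conditions $b^\eta_\xi$ with $\eta<\min(\xi,\rho)$ form a chain. Let $b_\xi$ be their union for these $\xi$, and let $b_\xi=\emptyset$ otherwise. Then $b$ is a lower bound. ∎

Assume GCH. Let $C$ be the closed unbounded class consisting of $\omega$ and the limit cardinals closed under $F$. For $\alpha\in C$, let $\alpha^*$ be the next element of $C$; it has cofinality $\omega$.

Let $\mathbb P$ be the Easton-support iteration which is trivial outside $C$ and which at $\alpha\in C$ uses the following forcing $Q_\alpha$, computed in $V^{\mathbb P_\alpha}$:

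> $Q_\alpha$ is the Easton-support product of $A_\gamma=\operatorname{Add}(\gamma,F(\gamma))$ over the $V$-regular $\gamma\in[\alpha,\alpha^*)$. If $\alpha$ is inaccessible, it has the additional factor $B(A_\alpha)$, which we count as part of coordinate $\alpha^+$.

For regular $\delta\in[\alpha,\alpha^*)$, split $Q_\alpha=Q_\alpha^{\le\delta}\times Q_\alpha^{>\delta}$ by coordinates, and put $\mathbb P^{\le\delta}=\mathbb P_\alpha*\dot Q_\alpha^{\le\delta}$. The next lemma is the usual Easton computation, which the extra factors do not disturb.

**Lemma 2.** *Let $\delta$ be regular, and let $\beta>\delta$ belong to $C\cup\{\mathrm{Ord}\}$.*

(a) *$\mathbb P^{\le\delta}$ is $\delta^+$-c.c. and has size at most $F(\delta)$.*

(b) *$\mathbb P_\beta/\mathbb P^{\le\delta}$ is ${\le}\delta$-distributive. If $\delta\in C$, it is also $\delta$-closed.*

(c) *$\mathbb P$ preserves ZFC and cofinalities, and forces $2^\delta=F(\delta)$.*

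*Proof.* By induction on $\beta\in C$, we prove (a) and (b) for all regular $\delta<\beta$, together with the following statement.

$(*)_\beta$: $\mathbb P_\beta$ preserves cofinalities, and for every regular $\mu\ge\beta$ it has size at most $\mu$ and forces $\mu^{<\mu}=\mu$.

The case $\beta=\omega$ is trivial. Let $\alpha\le\delta<\alpha^*\le\beta$, with $\alpha\in C$ and $\delta$ regular.

For (a), regard a condition of $B(A_\alpha)$ as a partial function from $\alpha\times F(\alpha)$ to $2$ of size at most $\alpha$. Then conditions of $Q_\alpha^{\le\delta}$ are partial functions of size $<\delta$ from a fixed set of size $F(\delta)$ to $2$, and compatible functions are compatible conditions. By $(*)_\alpha$ and the $\Delta$-system lemma, $Q_\alpha^{\le\delta}$ is $\delta^+$-c.c. Since $|\mathbb P_\alpha|\le\delta$ and $F(\delta)^\delta=F(\delta)$, (a) follows.

For (b), the quotient is $Q_\alpha^{>\delta}$ followed by the $\delta^+$-closed forcing $\mathbb P_\beta/\mathbb P_{\alpha^*}$. By Lemma 1, $Q_\alpha^{>\delta}$ is $\delta^+$-closed in $V^{\mathbb P_\alpha}$, so Easton's lemma gives distributivity. If $\delta=\alpha$, then $Q_\alpha^{\le\delta}=A_\delta$ adds no sequences of length $<\delta$, so $Q_\alpha^{>\delta}$ also remains $\delta$-closed.

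It remains to prove $(*)_\beta$. A condition of $\mathbb P_\beta$ is determined by its restrictions to the forcings $\mathbb P^{\le\delta}$ for $\delta<\beta$, and each of these has size $<\beta$. Thus $|\mathbb P_\beta|\le\beta^\beta=\beta^+$. If $\beta$ is regular, it is inaccessible and the limit is direct, so $|\mathbb P_\beta|\le\beta$.

No regular cardinal can acquire a smaller cofinality $\delta$. For $\delta<\beta$ this follows from (a) and (b), and for $\delta\ge\beta$ it follows from $|\mathbb P_\beta|\le\delta$.

Counting names by (a) and (b), we have in $V^{\mathbb P_\beta}$
$$2^\delta\le F(\delta)<\beta\quad\text{and}\quad\mu^\delta=\mu\qquad(\delta<\beta\le\mu,\ \ \delta,\mu\text{ regular}).$$
This gives $\mu^{<\mu}=\mu$ when $\mu=\beta$. When $\beta$ is singular and $\mu=\beta^+$, it gives $\mu^{<\mu}=2^\beta=\beta^{\operatorname{cf}\beta}\le\mu$. In every other case $|\mathbb P_\beta|<\mu$, and counting $\mathbb P_\beta$-names suffices. This completes the induction.

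The proof of (b) now applies to $\beta=\mathrm{Ord}$. The tails are arbitrarily closed, so ZFC is preserved. Clauses (a) and (b) give preservation of cofinalities and $2^\delta\le F(\delta)$, while $A_\delta$ adds $F(\delta)$ subsets of $\delta$. ∎

## 4. Preservation of Shelah cardinals

Let $\kappa$ be Shelah with $H(\kappa)\models\psi$, so that $\kappa\in C$. Let $G$ be $\mathbb P$-generic, and fix $f:\kappa\to\kappa$ in $V[G]$. We construct in $V[G]$ a Shelah embedding for $f$.

Write $\lambda=F(\kappa)$ and $A=A_\kappa$. Let $g:\lambda\to2$ and $K\subseteq B(A)$ be the $V[G_\kappa]$-generics for $A$ and $B(A)$ given by $G$. Put $W=V[G_\kappa][g]$. By Lemma 2(b), every function $\kappa\to W$ in $V[G]$ belongs to $W$. In particular, $f\in W$. For $a\subseteq\lambda$, let $A{\restriction}a=\{p\in A:\operatorname{dom}p\subseteq a\}$.

### Step 1. A substitute for domination

Work in $V[G_\kappa]$. By the $\kappa^+$-c.c. of $A$, there is $a\subseteq\lambda$ of size $\kappa$ such that $f$ has an $A{\restriction}a$-name $\dot f$, which we may assume is forced to be a function $\kappa\to\kappa$. Fix a bijection $e:\kappa\to a$.

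For each $\xi<\kappa$ and each $p:e[\xi]\to2$, choose an extension of $p$ in $A{\restriction}a$ deciding $\dot f(\xi)$. Since $\kappa$ is inaccessible, the values decided for a given $\xi$ are bounded below $\kappa$. Since $\mathbb P_\kappa$ is $\kappa$-c.c., these bounds are dominated by some $h:\kappa\to\kappa$ in $V$. Thus, in $V[G_\kappa]$,
$$\text{for all }\xi<\kappa,\text{ every }p:e[\xi]\to2\text{ has an extension in }A{\restriction}a\text{ forcing }\dot f(\xi)<h(\xi).\tag{1}$$

### Step 2. The ground model embedding

Work in $V$. Call $\beta$ *good* if it is inaccessible and $V_\beta\models\psi$. Good cardinals belong to $C$. They are unbounded in $\kappa$, since $\kappa$ is Mahlo and $V_\kappa=H(\kappa)\models\psi$.

For $\xi<\kappa$, let $t(\xi)<t'(\xi)$ be the first two good cardinals above $\max(\xi,h(\xi))$. Take a Shelah embedding $J:V\to N$ for $\xi\mapsto t'(\xi)+1$, and put
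$$\theta=J(t)(\kappa),\qquad\beta=J(t')(\kappa).$$
Then $\kappa<\theta<\beta<J(\kappa)$. Since $V_{\beta+1}\subseteq N$, both $\theta$ and $\beta$ are good in $V$. The functions $F$ and $J(F)$ agree below $\beta$, because $\varphi$ defines both restrictions in $V_\beta$. The iteration below $\beta$ is computed in $V_\beta$ from this restriction. Hence $J(\mathbb P)^{\le\theta}=\mathbb P^{\le\theta}$.

Let
$$X=\{J(u)(s):u\in V,\ \operatorname{dom}u=\kappa,\ s<\theta\}.$$
Since $\theta$ is closed under ordinal pairing, the Tarski–Vaught test gives $X\prec N$. The class $X$ contains the range of $J$ and all ordinals $\le\theta$. It includes $V_\theta$, since $|V_\theta|=\theta$ in $N$.

Let $k:M\to X$ be the inverse of the transitive collapse, and let $j=k^{-1}\circ J:V\to M$. Then $k$ fixes $\theta$ and every element of $V_\theta$. Consequently $\operatorname{crit}j=\kappa$, $V_\theta\subseteq M$, and
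$$j(h)(\kappa)<j(t)(\kappa)=\theta,\qquad M=\{j(u)(s):u\in V,\ \operatorname{dom}u=\kappa,\ s<\theta\}.\tag{2}$$
Applying this representation to names shows that it persists for any lift of $j$, with $u$ ranging over the domain of the lift.

### Step 3. Lifting to $V[G_\kappa]$

In $M$, factor $j(\mathbb P_\kappa)=L*\dot T$, where $L=j(\mathbb P)^{\le\theta}$. By Lemma 2 in $M$, the forcing $L$ is $\theta^+$-c.c., and $\dot T$ is forced to be $\theta$-closed and ${\le}\theta$-distributive.

We have $k(L)=\mathbb P^{\le\theta}$. Let $G_L=\{p\in L:k(p)\in G\}$. A maximal antichain $Z\in M$ of $L$ has size at most $\theta$ in $M$. So $k[Z]=k(Z)$, which is a maximal antichain of $\mathbb P^{\le\theta}$ and therefore meets $G$. Hence $G_L$ is $M$-generic.

Since $k$ fixes $V_\theta$ pointwise, $G_L$ begins with $G_\theta$. By Lemma 2, $\theta$ is inaccessible in $V[G]$, and each bounded subset of $\theta$ in $V[G]$ has a name in $V_\theta$. Therefore
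$$V[G]_\theta\subseteq M[G_L].\tag{3}$$

To find a generic for $\dot T^{G_L}$, we work with names in $V$. Let
$$Y=\{j(u)(\kappa):u\in V,\ \operatorname{dom}u=\kappa\}\prec M.$$
This class contains the range of $j$ and $\theta$, hence also $L$ and $\dot T$. It is closed under $\kappa$-sequences, because $\langle j(u_\eta)(\kappa):\eta<\kappa\rangle=j(u)(\kappa)$ for $u(\xi)=\langle u_\eta(\xi):\eta<\xi\rangle$.

A dense open set $D\subseteq L*\dot T$ induces the dense open subset
$$D/G_L=\{\dot r^{G_L}:(p,\dot r)\in D\text{ for some }p\in G_L\}$$
of $\dot T^{G_L}$. Since $|\mathbb P_\kappa|=\kappa$ and $2^\kappa=\kappa^+$, we can list all $\kappa$-sequences of dense open subsets of $\mathbb P_\kappa$ as $\langle d_\eta:\eta<\kappa^+\rangle$. Recursively choose names $\dot r_\eta\in Y$ such that, in $M$,
$$\Vdash_L\ \ \dot r_\eta\le\dot r_\zeta\ \ (\zeta<\eta)\quad\text{and}\quad\dot r_\eta\in\bigcap_{s<\theta}\bigl(j(d_\eta)(s)/\dot G_L\bigr).$$
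At stage $\eta$ the earlier names form a set in $Y$, forced to be a chain of size at most $\kappa$. A suitable name exists in $M$ by the closure and distributivity of $\dot T$. By elementarity, one exists in $Y$.

Let $G_T$ be the filter generated by the conditions $\dot r_\eta^{G_L}$. By (2), every dense open subset of $j(\mathbb P_\kappa)$ in $M$ has the form $j(d_\eta)(s)$ with $s<\theta$. So $G_L*G_T$ is $M$-generic. It contains $j[G_\kappa]=G_\kappa$, since conditions of $\mathbb P_\kappa$ have bounded support. Thus $j$ lifts to
$$j:V[G_\kappa]\to M_1=M[G_L*G_T].$$

### Step 4. The reduced power gives a generic for $j(A)$

We claim that $\{j(b)_\kappa:b\in K\}$ generates an $M_1$-generic filter on $j(A)$.

If $b'\le b$, then $j(b')_\kappa\supseteq j(b)_\kappa$, because $\kappa\in j(c)$ for every club $c\subseteq\kappa$ in $V[G_\kappa]$. So the set is directed.

Let $D\in M_1$ be dense open in $j(A)$. Write $D=j(d)(s)$, where $s<\theta$ and $d\in V[G_\kappa]$ is a $\kappa$-sequence of dense open subsets of $A$. Since $A$ is $\kappa$-closed, the set
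$$\Bigl\{b\in B(A):\ b_\xi\in\bigcap_{\zeta<t(\xi)}d(\zeta)\text{ for all }\xi<\kappa\Bigr\}$$
is dense in $B(A)$: extend each coordinate separately. Take $b\in K$ in this set. As $s<\theta=j(t)(\kappa)$, elementarity gives $j(b)_\kappa\in D$. This proves the claim.

Let $g_0:j(\lambda)\to2$ be the resulting $M_1$-generic function.

### Step 5. Lifting to $W$ with $j(f)(\kappa)<\theta$

Let $\sigma=\{(j(x),g(x)):x<\lambda\}$. Suppose that $a'\subseteq\lambda$ and a bijection $e':\kappa\to a'$ belong to $V[G_\kappa]$. Then
$$\sigma{\restriction}j(a')=\{(j(e')(\xi),\,g(e'(\xi))):\xi<\kappa\}.$$
By (3), $g\circ e'\in M_1$. So $\sigma{\restriction}j(a')$ belongs to $M_1$ and has size $\kappa$ there. It is therefore a condition of $j(A)$.

In particular, $\sigma{\restriction}j(a)$ is a condition with domain $j(e)[\kappa]$. Apply $j$ to (1) and take $\xi=\kappa$. We obtain a condition $q\supseteq\sigma{\restriction}j(a)$ such that $\operatorname{dom}q\subseteq j(a)$ and
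$$q\Vdash j(\dot f)(\kappa)<j(h)(\kappa).$$
Then $\sigma\cup q$ is a function. Let $g_1:j(\lambda)\to2$ agree with $\sigma\cup q$ on its domain and with $g_0$ elsewhere.

We check that $g_1$ is $M_1$-generic. Let $Z=j(z)(s)$ be a maximal antichain of $j(A)$, where $z\in V[G_\kappa]$ is a $\kappa$-sequence of maximal antichains of $A$. By the $\kappa^+$-c.c., there is $a'\supseteq a$ of size $\kappa$ in $V[G_\kappa]$ such that every $z(\zeta)$ is contained in $A{\restriction}a'$. Thus every member of $Z$ has domain contained in $j(a')$.

On $j(a')$, the function $g_1$ equals $g_0$ overwritten by the single condition $r=q\cup(\sigma{\restriction}j(a'))$. Overwriting $g_0$ by $r$ preserves genericity. Indeed, $g_0{\restriction}\operatorname{dom}r\in M_1$, so the set of changed bits belongs to $M_1$, and flipping those bits is an automorphism of $j(A)$ in $M_1$. Hence $g_1$ extends a member of $Z$, as required.

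If $p\in A$ and $p\subseteq g$, then $j(p)=j[p]\subseteq\sigma\subseteq g_1$, since $|p|<\kappa$. So $j$ lifts to
$$j:W\to M_2=M_1[g_1].$$
Since $q\subseteq g_1$, we have $j(f)(\kappa)<j(h)(\kappa)<\theta$.

### Step 6. Extending to $V[G]$

All the lifts were constructed in $V[G]$, and $W$ contains every subset of $\kappa\times\kappa$ in $V[G]$. So in $V[G]$ we may form the ultrapower of $V[G]$ by the $(\kappa,\theta)$-extender derived from $j$. Its elements are classes $[u,s]$, where $u\in V[G]$ has domain $\kappa$ and $s<\theta$. Membership is given by
$$[u,s]\in[v,s']\iff(s,s')\in j\bigl(\{(\xi,\zeta):u(\xi)\in v(\zeta)\}\bigr),$$
and equality is defined in the same way. The ultrapower map is elementary by Łoś's theorem.

Every function $\kappa\to W$ in $V[G]$ belongs to $W$. The classes of these functions therefore form an $\in$-initial part of the ultrapower which contains all its ordinals and is isomorphic to $M_2$ via $[u,s]\mapsto j(u)(s)$. Hence the ultrapower is well-founded. Collapsing it gives $j^*:V[G]\to M^*$ extending $j$, with $M_2\subseteq M^*$ and $[u,s]=j^*(u)(s)$.

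The critical point of $j^*$ is $\kappa$. By (3) and Step 5,
$$V[G]_{j^*(f)(\kappa)}\subseteq V[G]_\theta\subseteq M^*.$$

Finally, consider a sequence $\langle j^*(u_\eta)(s_\eta):\eta<\kappa\rangle$ in $V[G]$. It is computed from $j^*(\langle u_\eta:\eta<\kappa\rangle){\restriction}\kappa\in M^*$ and $\langle s_\eta:\eta<\kappa\rangle\in V[G]_\theta\subseteq M^*$. So $M^*$ is closed under $\kappa$-sequences in $V[G]$.

Thus $j^*$ is a Shelah embedding for $f$. Since $f$ was arbitrary, $\kappa$ is Shelah in $V[G]$. Together with Lemma 2(c), this proves the theorem. ∎

**Remark.** Local definability served only to show that $\kappa\in C$ and to choose $J$ in Step 2. Assume GCH, let $F$ be any Easton function, and let $\kappa$ be closed under $F$. Suppose that every $h:\kappa\to\kappa$ has a Shelah embedding $J$ such that $J(F)$ and $F$ agree below $J(h)(\kappa)$. Then $\mathbb P$ preserves the Shelahness of $\kappa$. The proof is the same, with "good" meaning "an inaccessible member of $C$".
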